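# Khovanov homology of satellites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a pattern of wrapping number $w\ge2$ whose annular Khovanov homology is non-zero in degree $w$. We compare the Khovanov homology of the satellite $P(K)$ with that of the $w$-fold parallel of $K$. When the Khovanov homology of $K$ is large, the two dimensions agree up to a factor polynomial in the crossing number of $K$. When $P$ is a knot of winding number $w$, the factor is constant, and $\dim \mathrm{Kh}(P(K))\ge \epsilon\,(\dim \mathrm{Kh}(K))^w$ for every $K$. As consequences, Khovanov homology can grow doubly exponentially under iterated satellite operations, and it obeys no gluing theorem of finite type along tori.

## 1. Introduction

Let $\mathbf k$ be a field, and write $kh(L)=\dim \mathrm{Kh}(L;\mathbf k)$ for a link $L\subset S^3$. Let $P$ be a link in the solid torus. Its *wrapping number* $w$ is the least number of points in which it meets a meridian disc. For a framed knot $K$, let $P(K)$ be the satellite with pattern $P$, and let $K^j$ be the $j$-fold parallel, with $kh(K^0)=1$. Let $c(K)$ be the least number of crossings in a blackboard-framed diagram of $K$.

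In characteristic zero, Abouzaid and Smith [AS] identified Khovanov homology with the Lagrangian Floer cohomology group of [SS]. Other Floer homologies of knots can be computed by cutting along tori [LOT], so one may ask how this one responds to the satellite construction. This paper shows that its size is governed by the wrapping number, in a way that no gluing theorem of finite type allows.

The annular Khovanov homology [APS] of $P$ vanishes in annular degrees above $w$. Call $P$ *full* if it is non-zero in degree $w$. The categorified wrapping conjecture (see [Mar]) says that every pattern is full. This is known when a meridian disc minimises $2g(S)+|S\cap P|$ among meridional surfaces $S$, by [Xie, XZ]; in particular it holds for $w\le3$. Ren [Ren] recently disproved the analogous conjecture for the Kauffman bracket.

**Theorem 1.1.** *Let $P$ have wrapping number $w\ge2$. There is a constant $C\geq 1$, depending only on $P$ and $\mathbf k$, such that for every framed knot $K$ we have $kh(P(K))\le C\,kh(K^w)$, and the following hold.*

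1. *If $P$ is not full, then $kh(P(K))\le C\,kh(K^{w-2})$.*
2. *If $P$ is full, then*
$$kh(K^w)\le C\,(1+c(K))^{w-1}\big(kh(P(K))+kh(K^{w-2})\big).$$
3. *If $P$ is a knot of winding number $\pm w$, then $P$ is full and*
$$kh(K^w)\le C\,\big(kh(P(K))+kh(K^{w-2})\big).$$

The term $kh(K^{w-2})$ is of lower order. Batson and Seed [BS] proved that $kh(L'\cup L'')\ge kh(L')\,kh(L'')$ for any splitting of a link into two sublinks. Hence
$$kh(K^w)\ge kh(K^2)\,kh(K^{w-2}),\qquad kh(K^j)\ge kh(K)^j. \tag{1.1}$$

**Corollary 1.2.** *Let $P$ have wrapping number $w\ge 2$.*

1. *If $P$ is a knot of winding number $\pm w$, there is $\epsilon>0$ such that $kh(P(K))\ge\epsilon\,kh(K)^w$ for all $K$. In particular, $kh(P(K))>kh(K)$ once $kh(K)$ is large enough.*
2. *If $P$ is full and $kh(K)^2\ge 2C(1+c(K))^{w-1}$, then*
$$kh(P(K))\ \ge\ \frac{kh(K^w)}{2C(1+c(K))^{w-1}}\ \ge\ \frac{kh(K)^w}{2C(1+c(K))^{w-1}}.$$

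In characteristic zero, by [AS], these are lower bounds for the number of transverse intersection points of the Lagrangians that define symplectic Khovanov cohomology.

These results are more modest than the theorem of [AS], and I do not claim to surpass it. They also leave the categorified wrapping conjecture open.

For parallel cables, the growth is immediate from [BS]. Wedrich [Wed] obtained related exponential growth for coloured HOMFLY-PT homology. The new point here is the passage to connected patterns, where there are no components to split. The argument combines Hogancamp's polynomial action on the categorified Jones–Wenzl projector [Hog] with a tensor-nilpotence argument of the kind used to classify thick subcategories [Tho].

**Outline of the paper.** There are three steps.

1. Section 2 shows that any complex of flat tangles with non-zero top part builds every bounded complex that kills turnbacks, modulo tangles with fewer through strands.
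2. Section 3 recovers the identity tangle from one such complex, at a polynomial cost.
3. Section 4 closes up with a cabled companion and proves Theorem 1.1. Section 5 gives the applications.

The results suggest a uniform statement, which the method does not reach because its constants depend on $P$.

**Conjecture 1.3.** *If $P$ has non-zero wrapping number, then $kh(P(K))\ge kh(K)$ for every $K$.*

## 2. Algebra

### 2.1. Background

Fix $w\ge2$. Let $\mathcal T$ be Bar-Natan's graded additive category [BN1] of flat $(w,w)$-tangles and dotted cobordisms over $\mathbf k$, with two dots on a component equal to zero. A cobordism $\Sigma$ has degree $w-\chi(\Sigma)+2\,\#\mathrm{dots}$. A morphism $a\{s\}\to b\{s'\}$ is a linear combination of cobordisms of degree $s-s'$. Stacking makes $\mathcal T$ monoidal, and its unit $\mathbf 1$ is the identity tangle.

By delooping [BN2], every object is a sum of shifts of *matchings*, that is, flat tangles without closed components. The cobordisms between two matchings span a finite-dimensional space concentrated in non-negative degrees. In degree zero there are only multiples of identity maps.

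Let $\mathcal L$ be the set of matchings other than $\mathbf 1$. Each has at most $w-2$ through strands. If a matching in $\mathcal L$ is stacked with any matching, the result is a sum of shifts of a matching in $\mathcal L$.

Let $\mathcal K$ be the homotopy category of bounded complexes over $\mathcal T$. A tangle $T$ defines an object $[T]\in\mathcal K$, up to shift, and this is compatible with stacking. By Gaussian elimination [BN2], every complex is equivalent to a *minimal* one, in which all components of the differential have positive degree. The same holds for complexes that are bounded above and finite in each degree.

An object is *built from* a set of objects if it is obtained from them by finitely many shifts (in either grading), cones and retracts.

**Lemma 2.1.** *For $A,B,M\in\mathcal K$, the product $A\cdot M\cdot B$ is built from $M$ and $\mathcal L$.*

*Proof.* Filter $A$ and $B$ by homological degree. This builds the product from the complexes $a\cdot M\cdot b$, with $a$ and $b$ matchings. If $a=b=\mathbf 1$, this complex is $M$. Otherwise all its terms are sums of shifts of matchings in $\mathcal L$. ∎

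### 2.2. The top part

Morphisms of positive degree form an ideal. There is therefore an additive functor $\tau$ from $\mathcal T$ to graded vector spaces which sends $\mathbf 1$ to $\mathbf k$, and kills $\mathcal L$ and all cobordisms of positive degree between matchings. It is monoidal, because a product of matchings is $\mathbf 1$ only when each factor is $\mathbf 1$.

For a minimal complex $M$, the complex $\tau M$ has zero differential, and its dimension is the number of copies of $\mathbf 1$ in $M$.

**Lemma 2.2.** *Let $T$ be a $(w,w)$-tangle.*

1. *Up to shift, $\tau[T]$ is the part of the annular Khovanov complex of the closure of $T$ in annular degree $w$.*
2. *If $T$ has no closed components and every arc runs from bottom to top, then the Euler characteristic of $\tau[T]$ is $\pm1$.*

*Proof.* A generator of annular degree $w$ is a resolution with $w$ essential circles, all labelled $v_+$, together with a labelling of the remaining circles. Such resolutions are exactly those with $w$ through strands. On these generators the annular differential is the Khovanov differential, with dots on essential circles set to zero. This is $\tau[T]$, which proves (1).

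In (2), the Euler characteristic is taken without the quantum grading. It is an alternating sum over resolutions, so a crossing change alters it only by a sign. By crossing changes and isotopy, $T$ becomes a braid. A braid has exactly one resolution with $w$ through strands, and that resolution has no closed components. ∎

### 2.3. Duality

Let $\bar a$ be the reflection of a matching $a$ in a horizontal line. Bending $a\times[0,1]$ gives cobordisms
$$\eta_a\colon\mathbf 1\to\bar a\cdot a,\qquad \varepsilon_a\colon\bar a\cdot a\to\mathbf 1.$$
Each consists of $w$ discs, so has degree zero. Together with the corresponding maps for $\bar a$, they exhibit $\bar a$ as a two-sided dual of $a$. The two induced duals of a cobordism agree.

Dualising term by term, with the usual signs, each $M\in\mathcal K$ has a two-sided dual $M^\vee$. In particular there are chain maps
$$\mathbf 1\xrightarrow{\ \eta\ }M^\vee\cdot M\xrightarrow{\ \varepsilon\ }\mathbf 1 .$$
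The functor $\tau$ takes these to the coevaluation and the supertrace of the complex $\tau M$.

**Lemma 2.3.** *If the Euler characteristic of $\tau M$ is non-zero in $\mathbf k$, then $\mathbf 1$ is built from $M$ and $\mathcal L$.*

*Proof.* The composite $\varepsilon\eta$ is a degree zero endomorphism of $\mathbf 1$, hence a scalar. Applying $\tau$ shows that this scalar is the Euler characteristic of $\tau M$. So $\mathbf 1$ is a retract of $M^\vee\cdot M$, and Lemma 2.1 applies. ∎

### 2.4. Nilpotence

The Euler characteristic often vanishes, for instance for the clasp of the Whitehead pattern. The next result replaces Lemma 2.3 in that case. Say that a complex $Q$ *kills turnbacks* if $a\cdot Q\simeq0$ for all $a\in\mathcal L$.

**Proposition 2.4.** *Let $M,Q\in\mathcal K$. If $\tau M$ is not acyclic and $Q$ kills turnbacks, then $Q$ is built from $M$ and $\mathcal L$.*

*Proof.* Complete $\eta$ to an exact triangle
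$$I\xrightarrow{\ f\ }\mathbf 1\xrightarrow{\ \eta\ }M^\vee\cdot M$$
with $I$ minimal. Since $\tau M$ is not acyclic, its coevaluation $\tau\eta$ is injective on cohomology. Hence $\tau f$ vanishes on cohomology. As $\tau I$ has zero differential, $\tau f=0$.

Consider a term $a\{s\}$ of $I$ with $s\le0$. The component of $f$ on this term has degree $s$. It can be non-zero only if $s=0$, $a=\mathbf 1$, and it is a multiple of the identity. That case is excluded because $\tau f=0$.

The differential does not increase $s$, so the terms with $s\le0$ form a subcomplex. Therefore $f$ factors through the quotient complex $J$, all of whose terms have $s\ge1$.

The $m$-fold product $f^m\colon I^m\to\mathbf 1$ then factors through $J^m$. Every copy of $\mathbf 1$ in $J^m$ has shift at least $m$. Since $Q$ kills turnbacks, filtering $J^m$ by homological degree shows that $J^m\cdot Q$ is an iterated extension of objects $Q\{s\}[i]$ with $s\ge m$.

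The complex $Q$ has finitely many terms, and cobordisms between matchings have bounded degree. So there is $s_0$ such that $\mathrm{Hom}(Q\{s\}[i],Q)=0$ for all $s>s_0$ and all $i$. Fix $m>s_0$. Then $\mathrm{Hom}(J^m\cdot Q,Q)=0$, and so
$$f^m\cdot\mathrm{id}_Q\colon I^m\cdot Q\to Q$$
is zero. It follows that $Q$ is a retract of $\mathrm{Cone}(f^m)\cdot Q$.

Finally, $f^m$ is the composite of the maps $f\cdot\mathrm{id}\colon I^{j+1}\to I^{j}$ for $0\le j<m$. Their cones are $M^\vee\cdot M\cdot I^j$. By the octahedral axiom, $Q$ is built from the objects $M^\vee\cdot M\cdot(I^j\cdot Q)$. Lemma 2.1 completes the proof. ∎

## 3. The projector

### 3.1. Hogancamp's operators

In this section complexes are bounded above and finite in each degree. The differential raises homological degree. We use the following two results, with coefficients reduced to $\mathbf k$.

**Theorem 3.1** (Cooper–Krushkal [CK]). *There is a complex $\Pi$, concentrated in non-positive degrees, which kills turnbacks on both sides. The tangle $\mathbf 1$ occurs in $\Pi$ exactly once, in degree zero. The inclusion $\mathbf 1\to\Pi$ induces an equivalence $\Pi\simeq\Pi\cdot\Pi$.*

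**Theorem 3.2** (Hogancamp [Hog]). *There are chain maps $u_j\colon\Pi\{2j\}[2j-2]\to\Pi$, for $2\le j\le w$, such that the Koszul complex*
$$Q=\mathrm{Cone}(u_2)\cdot\mathrm{Cone}(u_3)\cdots\mathrm{Cone}(u_w)$$
*is homotopy equivalent to a bounded complex.*

We take $\Pi$ to be minimal, and regard $Q$ as an object of $\mathcal K$. It kills turnbacks.

### 3.2. A polynomial bound

Let $\Psi^*$ be a cohomological functor on these complexes, with values in vector spaces, which ignores quantum shifts. Assume that each $\Psi^i(M)$ is finite-dimensional. Assume also that $\Psi^i(M)=0$ for $i>0$ whenever $M$ is concentrated in non-positive degrees.

**Lemma 3.3.** *For every $D\ge0$,*
$$\sum_{i\ge-D}\dim\Psi^i(\Pi)\ \le\ (D+1)^{w-1}\sum_i\dim\Psi^i(Q).$$

*Proof.* Put $Z_1=\Pi$ and $Z_j=Z_{j-1}\cdot\mathrm{Cone}(u_j)$. These complexes are concentrated in non-positive degrees, and $Z_w\simeq Q$. Since $Z_{j-1}\cdot\Pi\simeq Z_{j-1}$, there are exact triangles
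$$Z_{j-1}\{2j\}[2j-2]\to Z_{j-1}\to Z_j .$$
These give
$$\dim\Psi^i(Z_{j-1})\le\dim\Psi^{i+2j-2}(Z_{j-1})+\dim\Psi^i(Z_j).$$

Iterate this inequality until the degree in the first term becomes positive. This bounds $\dim\Psi^i(Z_{j-1})$ by $\sum_{i'\ge i}\dim\Psi^{i'}(Z_j)$. Summing over $-D\le i\le0$ gives
$$\sum_{i\ge-D}\dim\Psi^i(Z_{j-1})\le(D+1)\sum_{i\ge-D}\dim\Psi^i(Z_j).$$
Apply this for $j=2,\dots,w$. ∎

**Corollary 3.4.** *There is a constant $C_w$ such that $\Pi$ has at most $C_w(D+1)^{w-1}$ terms in degrees $\ge-D$.*

*Proof.* Consider the additive functor which sends each shifted matching to $\mathbf k$, preserves identity maps, and kills cobordisms of positive degree between matchings. Let $\Psi^*$ be its cohomology. On a minimal complex, $\dim\Psi^i$ is the number of terms in degree $i$. Now apply Lemma 3.3. ∎

## 4. Cables

### 4.1. Closing up with a companion

Cut $P$ along a meridian disc which meets it in $w$ points, and let $T$ be the resulting $(w,w)$-tangle. By Lemma 2.2, $P$ is full exactly when $\tau[T]$ is not acyclic.

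Choose a blackboard-framed diagram of $K$ with $c(K)$ crossings. Cut it open to a $(1,1)$-tangle, and let $X$ be the $w$-fold parallel of that tangle. Then $X$ has $\omega=w^2c(K)$ crossings. Shift its cube of resolutions $[X]$ to lie in degrees $[-\omega,0]$.

For a complex $M$, let $\Phi^*(M)$ be the cohomology of the complex obtained by closing up $M\cdot[X]$ and applying Khovanov's TQFT. This is a functor of the kind considered in Section 3.2. For $M\in\mathcal K$, put $|M|=\sum_i\dim\Phi^i(M)$. Then
$$|\mathbf 1|=kh(K^w),\qquad |[T]|=kh(P(K)).$$

The number $|M|$ is invariant under shifts, does not increase under retracts, and is subadditive in exact triangles. So if $M$ is built from $M_1,\dots,M_r$, then
$$|M|\le C'\,(|M_1|+\dots+|M_r|). \tag{4.1}$$
Here $C'$ depends only on the way $M$ is built. In particular, **it is independent of $K$**.

**Lemma 4.1.** *If $a\in\mathcal L$, then $|a|\le2^w\,kh(K^{w-2})$.*

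*Proof.* The annular closure of $a$ consists of $j\le w-2$ essential circles and $s\le w$ inessential ones. So the closure of $a\cdot X$ is the split union of $K^j$ and an $s$-component unlink. Hence $|a|=2^s\,kh(K^j)$. The Batson–Seed inequality gives $kh(K^j)\le kh(K^{w-2})$. ∎

**Lemma 4.2.** *There is a constant $C'_w$ such that, for every $K$,*
$$kh(K^w)\le C'_w\,(\omega+2)^{w-1}\big(|Q|+kh(K^{w-2})\big).$$

*Proof.* Let $N=\Pi/\mathbf 1$. All terms of $N$ are shifts of matchings in $\mathcal L$. The group $\Phi^*(\mathbf 1)$ lives in degrees $[-\omega,0]$. The exact sequence
$$\Phi^{i-1}(N)\to\Phi^i(\mathbf 1)\to\Phi^i(\Pi)$$
therefore gives
$$kh(K^w)\le\sum_{i\ge-\omega}\dim\Phi^i(\Pi)+\sum_{i\ge-\omega-1}\dim\Phi^i(N).$$
By Lemma 3.3, the first sum is at most $(\omega+1)^{w-1}|Q|$.

Let $N'\subset N$ be the subcomplex of terms in degrees $\ge-\omega-1$. Then $\Phi^i(N/N')=0$ for $i\ge-\omega-1$. So the second sum is at most $|N'|$. By Corollary 3.4 and Lemma 4.1,
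$$|N'|\le C_w(\omega+2)^{w-1}\,2^w\,kh(K^{w-2}).\qquad∎$$

### 4.2. Proof of the main theorem

*Proof of Theorem 1.1.* The complex $[T]$ is built from $\mathbf 1$ and $\mathcal L$. By (4.1), Lemma 4.1 and (1.1), we get $kh(P(K))\le C\,kh(K^w)$.

If $P$ is not full, the minimal model of $[T]$ contains no copy of $\mathbf 1$. So $[T]$ is built from $\mathcal L$ alone, which proves (1).

If $P$ is full, Proposition 2.4 shows that $Q$ is built from $[T]$ and $\mathcal L$. Hence
$$|Q|\le C'\big(kh(P(K))+kh(K^{w-2})\big),$$
with $C'$ independent of $K$. Substituting this into Lemma 4.2, with $\omega=w^2c(K)$, proves (2).

Suppose $P$ is a knot of winding number $\pm w$. Then $T$ has no closed components, and all its arcs run from bottom to top. By Lemma 2.2, $\tau[T]$ has Euler characteristic $\pm1$, so $P$ is full. By Lemma 2.3, $\mathbf 1$ is built from $[T]$ and $\mathcal L$. Now (4.1) and Lemma 4.1 prove (3). ∎

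*Proof of Corollary 1.2.* By (1.1), $kh(K^{w-2})\le kh(K^w)/kh(K^2)$ and $kh(K^2)\ge kh(K)^2$.

Under the hypothesis of part (2), the term involving $kh(K^{w-2})$ in Theorem 1.1(2) is therefore at most $\tfrac12kh(K^w)$. This gives the first inequality, and (1.1) gives the second.

For part (1), the same argument applied to Theorem 1.1(3) gives
$$kh(P(K))\ge kh(K^w)/2C\qquad\text{whenever } kh(K^2)\ge2C. \tag{4.2}$$
If instead $kh(K^2)<2C$, then $kh(K)^w<(2C)^{w/2}$, while $kh(P(K))\ge1$. So the bound holds for all $K$ with a suitable $\epsilon$. ∎

**Remark 4.3.** The polynomial factor in Theorem 1.1(2) cannot be dropped. Let $P$ be a non-trivial band sum of a split link, viewed in the complement of a circle around the band. Let $U_N$ be the $N$-framed unknot. Wang [Wan] showed that, over $\mathbb F_2$, the knots $P(U_N)$ are distinct and have Khovanov homology of the same dimension. Here $w=2$, so $P$ is full, while $kh(U_N^2)\ge2|N|$ and $c(U_N)=|N|$. Thus the exponent $w-1$ is sharp when $w=2$.

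## 5. Applications

Let $K_m$ be the connected sum of $m$ right-handed trefoils, with the zero framing. Then $c(K_m)\le6m$.

The Jones polynomial $V$ of the trefoil satisfies $|V(-1)|=3$. So we can choose $q$ on the unit circle with $|V(q^2)|\ge2$ and $q+q^{-1}\ne0$. Evaluating the graded Euler characteristic of Khovanov homology at $q$ gives
$$kh(K_m)\ge|q+q^{-1}|\,2^m. \tag{5.1}$$
Hence Corollary 1.2(2) applies to $K_m$ for all large $m$.

### 5.1. Detecting fullness

**Corollary 5.1.** *A pattern $P$ of wrapping number $w\ge2$ is full if and only if the ratio $kh(P(K_m))/kh(K_m^{w-2})$ is unbounded. In that case the ratio grows exponentially in $m$.*

*Proof.* If $P$ is not full, the ratio is bounded by Theorem 1.1(1). If $P$ is full, Corollary 1.2(2) and (1.1) show that for large $m$ the ratio is at least
$$\frac{kh(K_m)^2}{2C(1+6m)^{w-1}}.$$
This grows exponentially by (5.1). ∎

The categorified wrapping conjecture is thus equivalent to a statement about the ordinary Khovanov homology of links in $S^3$.

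### 5.2. Iterated satellites

Let $P$ be a knot, and let $P^j(K)$ be the $j$-th iterated satellite, using zero framings throughout.

**Corollary 5.2.** *Suppose $P$ is full and $w\ge2$. For all large $m$ and all $j\ge0$,*
$$kh(P^j(K_m))\ge\exp(w^j).$$

*Proof.* There is $A\ge1$, depending only on $P$, with $1+c(P(K))\le A(1+c(K))$ for all $K$. Put
$$\rho_j=\log kh(P^j(K_m)),\qquad \gamma=\log\big(2C(1+c(K_m))^{w-1}\big),\qquad \alpha=(w-1)\log A .$$
Corollary 1.2(2) gives $\rho_{j+1}\ge w\rho_j-\gamma-j\alpha$, provided $2\rho_j\ge\gamma+j\alpha$.

We claim that $\rho_j\ge w^j+\gamma+(j+1)\alpha$. For $j=0$ and large $m$, this follows from (5.1). If it holds for $j$, then the proviso is satisfied. Since $w\ge2$,
$$\rho_{j+1}\ge w^{j+1}+2\gamma+2(j+1)\alpha-\gamma-j\alpha=w^{j+1}+\gamma+(j+2)\alpha .\qquad∎$$

**Example 5.3.** For the Whitehead double over $\mathbb F_2$, the constants can be made explicit. Up to duality, the complex of the clasp is
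$$e\to\mathbf 1\xrightarrow{\ \varphi\ }\mathbf 1,$$
where $e$ is the turnback and $\varphi$ is the sum of the dots on the two strands [BN1].

Since $\varphi^2=0$, the induced map on $\Phi^*(\mathbf 1)$ has rank at most $|\mathbf 1|/2$. So $|\mathrm{Cone}(\varphi)|\ge|\mathbf 1|$. As $|e|=2$, we obtain
$$kh(\mathrm{Wh}(K))\ge kh(K^2)-2\ge kh(K)^2-2 .$$

A non-trivial knot has $kh(K)\ge6$ over $\mathbb F_2$. Indeed, $kh(K)$ is twice the reduced rank, which is odd and exceeds one by [KM]. Since $6=(3+2\sqrt2)+(3+2\sqrt2)^{-1}$, induction gives
$$kh(\mathrm{Wh}^j(K))\ge(3+2\sqrt2)^{2^j}$$
for every non-trivial $K$.

### 5.3. Gluing along tori

A pairing theorem of the kind proved in [LOT] would assign a category to the torus, an object to each knot exterior, and a functor to each pattern. Connected sum with a trefoil would act by an endofunctor. The next result excludes any such structure of finite type, already for $(p,1)$-cables. Its proof uses the standard finiteness of categorical entropy [DHKK].

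**Corollary 5.4.** *Let $\mathcal P$ be a set of full patterns with unbounded wrapping number. There do not exist*

- *a triangulated category $\mathcal C$ with a split-generator $G$,*
- *an object $E$ and an exact endofunctor $S$ of $\mathcal C$, and*
- *cohomological functors $\Psi^*_P$ on $\mathcal C$, for $P\in\mathcal P$, with $\Psi_P^*(G)$ finite-dimensional,*

*such that $\dim\Psi^*_P(S^mE)=kh(P(K_m))$ for all $P\in\mathcal P$ and all $m$.*

*Proof.* The object $SG$ is a retract of an iterated extension of $\lambda$ shifts of $G$, for some integer $\lambda$. By induction, $\dim\Psi_P^*(S^mG)\le\lambda^m\dim\Psi_P^*(G)$. Since $E$ is built from $G$, this gives $kh(P(K_m))=O(\lambda^m)$, with $\lambda$ independent of $P$.

On the other hand, Corollary 1.2(2) and (5.1) give
$$\liminf_{m\to\infty}\tfrac1m\log kh(P(K_m))\ge w\log2 .$$
This is a contradiction once $2^w>\lambda$. ∎

The last application concerns Dehn surgery. Rozansky's theory for links in $S^2\times S^1$ [Roz] is infinite-dimensional, and the next result shows that something of this kind is unavoidable.

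**Corollary 5.5.** *Let $P$ be a knot with wrapping number $w\ge2$ and winding number $\pm w$. Then $kh(P(U_N))\ge\epsilon'|N|^{\lfloor w/2\rfloor}$ for some $\epsilon'>0$. Consequently, no finite-dimensional homology theory for knots in closed 3-manifolds both extends Khovanov homology and satisfies the surgery exact triangle for curves in the knot complement.*

*Proof.* The link $U_N^2$ is the torus link $T(2,2N)$, so $kh(U_N^2)\ge2|N|$. By (1.1), $kh(U_N^w)\ge(2|N|)^{\lfloor w/2\rfloor}$. Now (4.2) gives the first statement for large $|N|$, and hence for all $N$ after decreasing $\epsilon'$.

The knots $P(U_N)$ arise from $P(U_0)$ by surgery on the axis of the solid torus, with slope $-1/N$. Consecutive slopes form a surgery triad with the slope $0$. An exact triangle of finite-dimensional groups would therefore bound $kh(P(U_N))$ linearly in $|N|$. This fails as soon as $w\ge4$. ∎
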